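\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}

\newtheorem*{theoremnn}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{On the number of values of the divisor function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D(x)$ be the number of distinct values taken by the divisor function $d(n)$ for $n\le x$. In 1952, Erd\H{o}s and Mirsky found the leading term of $\log D(x)$ by comparing $D(x)$ with the number $B(x)$ of values supplied by a greedy construction. We obtain an asymptotic formula for $D(x)$ itself, and we show that the number of distinct prime factors of a random value has a Gaussian limit law. We also determine how many values the greedy construction misses: $D(x)-B(x)=B(x)^{\sqrt{2/5}+o(1)}$, where the constant $2/5$ is the one associated with the Rogers--Ramanujan identities. All results are unconditional.
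\end{abstract}
\maketitle

\section{Introduction}
Let $d(n)$ be the number of divisors of $n$, and let $A(m)$ be the least positive integer with exactly $m$ divisors. The number of distinct values among $d(1),\ldots,d(\lfloor x\rfloor)$ is
\begin{equation*}
  D(x)=\abs{\{m\mid A(m)\le x\}}.
\end{equation*}
There is an obvious candidate for $A(m)$. Write $m=q_1\cdots q_k$ with primes $q_1\ge\dots\ge q_k$, let $p_i$ be the $i$th prime, and set
\begin{equation*}
  G(m)=p_1^{q_1-1}\cdots p_k^{q_k-1},\qquad B(x)=\abs{\{m\mid G(m)\le x\}}.
\end{equation*}
Since $d(G(m))=m$, we have $A(m)\le G(m)$ and $B(x)\le D(x)$. For instance, the values of $d(n)$ for $n\le24$ are
\begin{equation*}
  1,\ 2,\ 3,\ 4,\ 5,\ 6,\ 8.
\end{equation*}
The last of these has $A(8)=24<30=G(8)$, so that $D(24)=7$ and $B(24)=6$. Integers with $A(m)<G(m)$ were investigated by Grost~\cite{Grost} and Brown~\cite{Brown}. The basic result on the two counting functions is the following.

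\begin{theoremnn}[Erd\H{o}s and Mirsky~\cite{EM}]
As $x\to\infty$,
\begin{equation}\label{eq:EM}
  \log D(x)\sim\log B(x)\sim2\pi\sqrt{\frac23}\,\frac{\sqrt{\log x}}{\log\log x},
\end{equation}
and $D(x)-B(x)\gg\log\log\log x$.
\end{theoremnn}

The comparison between $D(x)$ and $B(x)$ was sharpened by Shiu~\cite{Shiu} and by Nair and Shiu~\cite{NS}. We have not been able to consult these two papers, and we claim no priority for the bare relation $D(x)\sim B(x)$, nor for the order of magnitude of $\log(D(x)-B(x))$. To our knowledge, two problems have remained open: to evaluate $D(x)$, rather than its logarithm, asymptotically, and to find the analogue of \eqref{eq:EM} for the difference $D(x)-B(x)$. We solve both.

Let $\Theta$ be the function on $[0,\infty)$ that satisfies $\Theta(i)=\log(p_1\cdots p_i)$ for $i=0,1,2,\ldots$ and is linear between consecutive integers. It is increasing and convex. If $m_q$ denotes the exponent of the prime $q$ in $m$, then
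\begin{equation}\label{eq:G}
  \log G(m)=\sum_{t=1}^\infty\Theta\Bigl(\sum_{q>t}m_q\Bigr).
\end{equation}
The main term of our formula arises when the exponents are allowed to be real. With $H(\nu)=(1+\nu)\log(1+\nu)-\nu\log\nu$, we define
\begin{equation}\label{eq:Psi}
  \Psi(x)=\sup\biggl\{\sum_{q\text{ prime}}H(\nu_q)\biggm|\nu_q\ge0,\ \sum_{t=1}^\infty\Theta\Bigl(\sum_{q>t}\nu_q\Bigr)\le\log x\biggr\}.
\end{equation}

\begin{theorem}\label{thm:count}
As $x\to\infty$,
\begin{equation*}
  D(x)\sim\kappa\Bigl(\frac{3}{2\pi^2\log x}\Bigr)^{1/4}e^{\Psi(x)},
\end{equation*}
where
\begin{equation*}
  \kappa=\frac{\sqrt{\log2}}{e}\prod_{i=1}^\infty\frac1e\Bigl(\frac{\Theta(i+1)}{\Theta(i)}\Bigr)^{\frac{\Theta(i)+\Theta(i+1)}{2\log p_{i+1}}}.
\end{equation*}
\end{theorem}

\begin{remark}
As in the formula of Hildebrand and Tenenbaum~\cite{HT} for smooth numbers, the main term is given by a saddle point that involves the primes themselves, not by an elementary function. The saddle-point equations are \eqref{eq:saddle} below. One fully explicit consequence is that, for each fixed real $y$,
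\begin{equation}\label{eq:local}
  \lim_{x\to\infty}\frac{D\bigl(x\exp(y\sqrt{\log x}\log\log x)\bigr)}{D(x)}=\exp\bigl(\pi y\sqrt{2/3}\bigr).
\end{equation}
\end{remark}

The same analysis describes the factorisation of a typical value. Let $\omega(m)$ be the number of distinct prime factors of $m$. We obtain a counterpart of the Erd\H{o}s--Kac theorem~\cite{EK} on the range of the divisor function.

\begin{theorem}\label{thm:normal}
Let $M$ be chosen uniformly from the $D(x)$ elements of the set $\{d(n)\mid n\le x\}$. There is a function $\mu(x)$, defined in \eqref{eq:mu}, such that
\begin{equation*}
  \mu(x)\sim\frac{2\sqrt6}{\pi}\,\frac{\sqrt{\log x}}{\log\log x}
  \qquad\text{and}\qquad
  \frac{\omega(M)-\mu(x)}{\sqrt{\mu(x)}}\overset{(d)}{\to}\mathcal N\Bigl(0,\frac12-\frac3{\pi^2}\Bigr).
\end{equation*}
\end{theorem}

The values that the greedy construction misses follow a different law. Their number is a fixed power of the total, up to a factor that is negligible on the logarithmic scale.

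\begin{theorem}\label{thm:difference}
As $x\to\infty$,
\begin{equation*}
  \log\bigl(D(x)-B(x)\bigr)\sim\frac{4\pi}{\sqrt{15}}\,\frac{\sqrt{\log x}}{\log\log x}.
\end{equation*}
Equivalently, $D(x)=B(x)+B(x)^{\sqrt{2/5}+o(1)}$.
\end{theorem}

All three theorems have parallels for integer partitions. The variance in Theorem~\ref{thm:normal} is the one that Goh and Schmutz~\cite{GS} found for the number of distinct part sizes. In Theorem~\ref{thm:difference}, a value with $r$ large prime factors can only be missed at an extra cost proportional to $r^2$. This mirrors the Rogers--Ramanujan series $\sum_r z^{r^2}/((1-z)\cdots(1-z^r))$, whose growth is governed by $\pi^2/15=\frac25\cdot\pi^2/6$.

Estimates on the logarithmic scale for sparse sets of this kind go back to Hardy and Ramanujan~\cite{HR}; see Sanna~\cite{Sanna} for a recent example. What stands in the way of a finer result here is that \eqref{eq:G} is not linear in the exponents $m_q$, so the generating function is not an Euler product. We use independent geometric variables, as Fristedt~\cite{Fristedt} did for partitions, and choose their means by maximising entropy, as in the work of Barvinok and Hartigan~\cite{BH}. The non-linear remainder does not tend to zero. We show that it is close to a functional of a Poisson process whose exponential moment can be computed exactly. This is the source of the constant $\kappa$.

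\section{Proof of Theorems~\ref{thm:count} and \ref{thm:normal}}

Throughout, $x$ is large and
\begin{equation*}
  L=\log x,\qquad\ell=\tfrac12\log L,\qquad\eps=\frac{\log\ell}{\ell}.
\end{equation*}
A \emph{slope} of $\Theta$ at $u>0$ is any number between the left and right derivatives at $u$; the slope at $0$ is $\log2$. Given a slope $\lambda$ at $u$, we write
\begin{equation*}
  b(u,N)=\Theta(N)-\Theta(u)-\lambda(N-u)\ge0.
\end{equation*}
Our estimates hold for every choice of $\lambda$. The first task is to show that $b(u,N)$ is nearly quadratic in $N-u$ for most $u$.

We use the following known facts. By Baker, Harman and Pintz~\cite{BHP},
\begin{equation}\label{eq:BHP}
  \pi(y+y^{0.525})-\pi(y)\gg y^{0.525}/\log y
\end{equation}
for large $y$. By the theorems of Ingham and Huxley~\cite{Huxley}, the number of non-trivial zeros $\rho=\beta+i\gamma$ of $\zeta$ with $\beta\ge\sigma$ and $\abs\gamma\le Y$ is
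\begin{equation}\label{eq:density}
  \ll Y^{c(\sigma)(1-\sigma)}(\log Y)^{O(1)},
\end{equation}
where one may take $c(\sigma)=12/5$ for $0\le\sigma\le1$, and $c(\sigma)=3/(3\sigma-1)$ for $\sigma\ge3/4$. By the Vinogradov--Korobov theorem, these zeros satisfy $\beta\le1-(\log Y)^{-3/4}$ if $Y$ is large; see \cite[Chapters 6 and 11]{Ivic}. The next lemma, in which $\vartheta$ is Chebyshev's function, is of a familiar type; compare \cite{BP}.

\begin{lemma}\label{lem:primes}
For large $P$, there are $O(P^{0.4})$ intervals of length $\sqrt P$ such that
\begin{equation*}
  \vartheta(y+z)-\vartheta(y)=z+O\bigl((\abs z+\sqrt P)(\log P)^{-10}\bigr)
\end{equation*}
for all $y\in[P,3P]$ outside these intervals and all $\abs z\le P/2$.
\end{lemma}
\begin{proof}
The truncated explicit formula gives
\begin{equation*}
  \vartheta(y+z)-\vartheta(y)-z=-\int_y^{y+z}\sum_{\abs\gamma\le P^{0.51}}v^{\rho-1}\,dv+O\bigl((P^{0.49}+\abs zP^{-1/2})\log^2P\bigr).
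\end{equation*}
Split the sum as $\Delta_1(v)+\Delta_2(v)$, where $\Delta_1$ contains the zeros with $\beta\ge0.86$. For $\sigma\ge0.86$ we have $0.51\cdot3/(3\sigma-1)<0.97$. Hence \eqref{eq:density} and the zero-free region give $\Delta_1(v)\ll(\log P)^{-10}$ for $v\asymp P$.

Expanding the square and using \eqref{eq:density} with $c(\sigma)=12/5$, we find
\begin{equation*}
  \int_{P/4}^{4P}\abs{\Delta_2(v)}^2\,dv\ll\log^2P\sum_{\substack{\abs\gamma\le P^{0.51}\\\beta<0.86}}P^{2\beta-1}\ll P^{1-0.14(2-1.224)+o(1)}\ll P^{0.892}.
\end{equation*}
Thus the Hardy--Littlewood maximal function of $\Delta_2\one_{[P/4,4P]}$ exceeds $(\log P)^{-10}$ only on a set of measure $O(P^{0.9})$. Off this set the required estimate holds.

Now cover $[P,3P]$ by consecutive intervals of length $\sqrt P$. At most $O(P^{0.4})$ of them lie entirely in the exceptional set. For $y$ in any other interval, the estimate follows by subtracting two estimates at a non-exceptional point of that interval.
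\end{proof}

\begin{lemma}\label{lem:quadratic}
Put $a(u)=\log\Theta(u)/\Theta(u)$, so that $a(u)\sim1/u$. For large $K$, there is a set $\calB_K\subseteq[K,2K]$, covered by $O(K^{0.41})$ intervals of length $\sqrt K$, with the following properties. For $u\in[K,2K]$, $N\ge0$ and $X=N-u$,
\begin{equation}\label{eq:b-all}
  b(u,N)\ll X^2/K+K^{0.05}.
\end{equation}
If moreover $u\notin\calB_K$, then $b(u,N)\ll1+X^2/K$ and
\begin{equation}\label{eq:b-good}
  b(u,N)=\tfrac12a(u)X^2+O\bigl((1+X^4/K^2)(\log K)^{-10}\bigr).
\end{equation}
\end{lemma}
\begin{proof}
We have $b(u,N)=\int_u^N(\log p_{\lceil v\rceil}-\lambda)\,dv$. If $\abs X\le K/2$, the integrand is $O(\abs X/K+K^{-0.475})$ by \eqref{eq:BHP}. If $X>K/2$, it is $O(X/K)$ by Chebyshev's estimates. If $X<-K/2$, then $b(u,N)\le b(u,0)\ll K$, because $\sum_{p\le y}\log(y/p)\ll\pi(y)$. This proves \eqref{eq:b-all}. When $\abs X>K^{2/3}$, the other two claims follow from \eqref{eq:b-all}.

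Let $\abs X\le K^{2/3}$, $P=p_{\lceil K\rceil}$, $y=p_{\lceil u\rceil}$ and $\delta=(\log K)^{-10}$. Define $\calB_K$ as the set of $u$ for which $y$ lies in one of the intervals of Lemma~\ref{lem:primes}. Suppose that $u\notin\calB_K$ and $\abs{i-u}\le K^{2/3}+2$. By \eqref{eq:BHP} we have $p_i/y=1+O(K^{-1/3})$, and so
\begin{equation*}
  \vartheta(p_i)-\vartheta(y)=(i-\lceil u\rceil)\bigl(\log y+O(K^{-1/3})\bigr).
\end{equation*}
Lemma~\ref{lem:primes} with $z=p_i-y$ now gives
\begin{equation*}
  \log p_i-\log y=(i-u)\frac{\log y}{y}+O\Bigl(\delta\,\frac{\abs{i-u}+\sqrt K}{K}\Bigr).
\end{equation*}
In particular $\lambda=\log y+O(\delta/\sqrt K)$. The prime number theorem shows that $(\log y)/y=a(u)(1+O(\delta))$. Integration yields $b(u,N)=\frac12a(u)X^2+O(\delta(1+X^2/K))$, which implies both claims.
\end{proof}

We now set up the saddle point. If $G(m)\le x$, then all prime factors of $m$ are at most $2L$. Unless stated otherwise, $q$ therefore ranges over the primes up to $2L$ in this section.

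With this restriction, \eqref{eq:Psi} asks for the maximum of a strictly concave function on a compact convex set. Let $(\nu_q)$ be the maximiser, $\Psi_0$ the maximum, and $n_t=\sum_{q>t}\nu_q$. All $\nu_q$ are positive because $H'(0+)=\infty$. As $H'(\nu)=\log(1+1/\nu)$, the Kuhn--Tucker conditions provide a number $s>0$ and slopes $\lambda_t$ of $\Theta$ at $n_t$ such that
\begin{equation}\label{eq:saddle}
  \sum_{t\ge1}\Theta(n_t)=L,\qquad\nu_q=\frac1{e^{w_q}-1},\qquad\text{where } w_t=s(\lambda_1+\dots+\lambda_{t-1}).
\end{equation}
We put
\begin{equation*}
  T=\frac1{s\ell},\qquad T_0=\lfloor20T\log\ell\rfloor,\qquad U=n_{T_0}.
\end{equation*}
The range $t\ge T_0$ is cut into blocks by
\begin{equation*}
  \eta=\exp(-\ell^{0.4}),\qquad h=\lfloor\eta T\rfloor,\qquad t_j=T_0+jh,\qquad u_j=n_{t_j}\quad(j\ge0).
\end{equation*}

\begin{lemma}\label{lem:saddle}
The saddle point has the following properties.
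\begin{enumerate}
\item[(a)] We have $T\sim\sqrt{6L}/\pi$ and $\log2\le\lambda_t\le2\ell$ for all $t$. Uniformly for $t\le T_0$, we have $\log n_t\sim\ell$ and $w_t=(1+o(1))(t-1)/T$.
\item[(b)] For $t\ge T_0$, we have $e^{-w_t}\le\ell^{-19}e^{-s(t-T_0)/2}$. In particular, $e^{-w_t}$ and $n_t$ are $O(L^{-10})$ for $t\ge T\ell^3$.
\item[(c)] If $f$ is a fixed continuous function on $[0,\infty)$ with $f(w)\ll e^{-w/2}$, then
\begin{equation*}
  \sum_{q\le T_0}f(w_q)=\Bigl(\int_0^\infty f(w)\,dw+o(1)\Bigr)\frac T\ell,\qquad\sum_{q>T_0}\abs{f(w_q)}\ll\frac{T}{\ell^8}.
\end{equation*}
\item[(d)] If $u_j\ge1/L$, then $u_j-u_{j+1}\ll\eta u_j$, $e^{-w_{t_j}}\ll\ell u_j/T$ and
\begin{equation*}
  \int_{u_{j+1}}^{u_j}\frac{du}{\Theta(u)}=sh\,(1+O(\eps)).
\end{equation*}
\end{enumerate}
\end{lemma}
\begin{proof}
From $\Theta(n_1)\le L$ we get $\log2\le\lambda_t\le3\ell$. Let $F(v)=\sum_q(q-1)/(e^{v(q-1)}-1)$. Since $\sum_tn_t=\sum_q(q-1)\nu_q$, equation \eqref{eq:saddle} implies
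\begin{equation*}
  F(3\ell s)\log2\le L\le3\ell F(s\log2).
\end{equation*}
The function $F$ is decreasing, $F(v)\ll v^{-2}$, and $F(v)\gg v^{-2}/\ell$ for $1/L\le v\le1/2$. Hence $s=L^{-1/2+o(1)}$.

It follows that $n_1\le\sum_q1/w_q\ll\ell/s$. On the other hand, $w_q\ll\log\ell$ for $q\le2T_0$, so the primes in $(T_0,2T_0]$ contribute at least $L^{1/2-o(1)}$ to $U$. Thus $\log n_t\sim\ell$ and $\lambda_t\sim\ell$ for $t\le T_0$, and $\lambda_t\le2\ell$ for all $t$. This gives the estimate for $w_t$, and (b) follows because $\lambda_t\ge\log2$. Part (c) follows from these estimates and the prime number theorem, since $\log T\sim\ell$.

By (b), $\sum_{q>T_0}q\nu_q\ll T^2\ell^{-17}$. Using (c) with $f(w)=w/(e^w-1)$, we obtain
\begin{equation*}
  L=\sum_t\Theta(n_t)\sim\ell\sum_{q\le T_0}(q-1)\nu_q\sim\frac{\pi^2T^2}{6},
\end{equation*}
which completes (a).

For (d), let $t_j\le2T\ell^3$. On $[t_j,t_{j+1}]$, the quantity $w_t$ varies by $O(\eta)$. By the prime number theorem with its classical error term, this block contains $(1+O(\eps))h/\ell$ primes. Therefore
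\begin{equation}\label{eq:block}
  u_j-u_{j+1}=(1+O(\eps))\frac h\ell e^{-w_{t_j}}.
\end{equation}
For $t_j\le T\ell^3$, adding $\lfloor1/\eta\rfloor$ consecutive instances gives $u_j\gg(T/\ell)e^{-w_{t_j}}$. This proves the first two claims of (d) for all such $j$.

Let $\bar\lambda_j$ be the mean of $\lambda_t$ over $t_j\le t<t_{j+1}$. By \eqref{eq:saddle} and \eqref{eq:block},
\begin{equation*}
  e^{-w_{t_j}}-e^{-w_{t_{j+1}}}=(1+O(\eps))\,s\ell\,\bar\lambda_j(u_j-u_{j+1}).
\end{equation*}
The product $\bar\lambda_j(u_j-u_{j+1})$ differs from $\Theta(u_j)-\Theta(u_{j+1})$ by at most $u_j-u_{j+1}$ times the oscillation of the slopes on $[u_{j+1},u_j]$. These oscillations add up to $O(\ell)$. Summing over all blocks from $t_j$ to $T\ell^3$ and using (b), we get
\begin{equation*}
  e^{-w_{t_j}}=(1+O(\eps))\,s\ell\,\bigl(\Theta(u_j)+O(\eta\ell u_j)\bigr)+O(L^{-10}).
\end{equation*}
If $u_j\ge1/L$, then \eqref{eq:block} becomes $u_j-u_{j+1}=(1+O(\eps))sh\,\Theta(u_j)$. Since $\Theta(u)=\Theta(u_j)(1+O(\eta\ell))$ on $[u_{j+1},u_j]$, the last claim follows.
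\end{proof}

Let the $m_q$ be independent with $\P(m_q=k)=(1-e^{-w_q})e^{-kw_q}$ for $k\ge0$, so that $\E m_q=\nu_q$, and let $m=\prod_qq^{m_q}$. Set $N_t=\sum_{q>t}m_q$, $X_t=N_t-n_t$ and $b_t=b(n_t,N_t)$, where the slope $\lambda_t$ is used. Define
\begin{equation*}
  S=\sum_qw_q(m_q-\nu_q),\qquad R=s\sum_{t\ge1}b_t\ge0.
\end{equation*}
By \eqref{eq:G} and \eqref{eq:saddle}, $s(\log G(m)-L)=S+R$. Moreover, $H(\nu_q)=w_q\nu_q-\log(1-e^{-w_q})$, so each outcome has probability $e^{-\Psi_0-S}$. Consequently, for every function $\Phi$,
\begin{equation}\label{eq:exact}
  \sum_{G(k)\le x}\Phi(k)=e^{\Psi_0}\,\E\bigl[\Phi(m)\,e^S\,\one_{S+R\le0}\bigr].
\end{equation}

Lemma~\ref{lem:saddle}(d) suggests a model for the remainder $R$. For a Poisson process $\Pi$ of rate one, let
\begin{equation*}
  R_*(v)=\int_0^v\frac{b(u,\Pi(u))}{\Theta(u)}\,du.
\end{equation*}

\begin{lemma}\label{lem:poisson}
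As $v\to\infty$, we have $\E R_*(v)\ll\log\log v$ and
\begin{equation*}
  \E e^{-R_*(v)}\sim\kappa\sqrt{\frac{2\pi}{\log v}}.
\end{equation*}
\end{lemma}
\begin{proof}
For bounded $u$, we have $\E b(u,\Pi(u))\le\E\Theta(\Pi(u))\ll u$. By Lemma~\ref{lem:quadratic}, a large interval $[K,2K]$ contributes $O(1/\log K)$ to the expectation of $R_*$. This proves the first claim.

Let $z_N(u)=\E[e^{-R_*(u)}\one_{\Pi(u)=N}]$ and $z_{-1}=0$. These functions are continuous, and for non-integral $u>0$ they satisfy the forward equations
\begin{equation*}
  z_N'(u)=z_{N-1}(u)-\Bigl(1+\frac{b(u,N)}{\Theta(u)}\Bigr)z_N(u)
  =z_{N-1}(u)-\frac{\Theta(N)-\Theta'(u)(N-u)}{\Theta(u)}z_N(u),
\end{equation*}
with $z_N(0+)=\one_{N=0}$. The coefficient of $z_N$ is negative, so induction on $N$ shows that the solution is unique. Substitution shows that it is
\begin{equation*}
  z_N(u)=\frac{\Theta(u)^N}{\Theta(1)\cdots\Theta(N)}\exp\Bigl(-\int_0^u\frac{y\,\Theta'(y)}{\Theta(y)}\,dy\Bigr).
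\end{equation*}

By monotonicity, we may assume that $v$ is an integer. Integration by parts gives
\begin{align*}
  \log z_v(v)&=\int_0^v\log\Theta(y)\,dy-\sum_{i=1}^v\log\Theta(i)\\
  &=\frac12\log\frac{\log2}{\Theta(v)}-1+\sum_{i=1}^{v-1}\Bigl(\frac{\Theta(i)+\Theta(i+1)}{2\log p_{i+1}}\log\frac{\Theta(i+1)}{\Theta(i)}-1\Bigr).
\end{align*}
The $i$th summand is $O(i^{-2})$, so $z_v(v)\sim\kappa/\sqrt{\Theta(v)}$.

For $j=O(\sqrt v)$, we have $\log(\Theta(v+j)/\Theta(v))=(1+o(1))j/v$, and hence $z_{v+j}(v)/z_v(v)=\exp(-j^2/(2v)+o(1))$. The sequence $z_N(v)$ is log-concave in $N$, which controls the remaining terms. Thus $\sum_Nz_N(v)\sim\kappa\sqrt{2\pi v/\Theta(v)}$, and it remains to use $\Theta(v)\sim v\log v$.
\end{proof}

To compare $R$ with this model, write $R=R'+R''$, where $R'$ contains the terms with $t<T_0$. Note that $R''$ depends only on the $m_q$ with $q>T_0$.

\begin{lemma}\label{lem:coupling}
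Let $Q=s\sum_{t<T_0}X_t^2/n_t$. Then $R'\ll\eps+Q$ and $\E Q\ll\eps$. Moreover, $\Pi$ can be constructed so that the pair $(\Pi,(m_q)_{q>T_0})$ is independent of $(m_q)_{q\le T_0}$ and
\begin{equation*}
  \E\abs{R''-R_*(U)}\ll\eps\log\ell.
\end{equation*}
\end{lemma}
\begin{proof}
Put $K_1=\exp(\ell^{1/3})$, and let $\calB$ be the union of the sets $\calB_K$ over the powers of two $K\ge K_1/4$. We first show that
\begin{equation}\label{eq:bad-time}
  s\sum_{t:\,n_t\in\calB}n_t^{0.05}\ll\ell^{-2}.
\end{equation}
Since $\lambda_t\ge\log2$, a geometric series gives $n_q\ll\nu_q/s$. Suppose that $t<t'$ and that $n_t,n_{t'}\in[K,2K]$ differ by at most $\sqrt K$. Every prime $q\in(t,t']$ has $\nu_q\gg sK$, so there are $O(1/(s\sqrt K))$ such primes. As $t'\le T\ell^3$, the bound \eqref{eq:BHP} implies
\begin{equation*}
  t'-t\ll T^{0.53}+\frac{\ell}{s\sqrt K}.
\end{equation*}
The contribution of $\calB_K$ to \eqref{eq:bad-time} is therefore $O(K^{0.46}(T^{-0.47}+\ell K^{-1/2}))$. Only $K_1/4\le K\le T^{1+o(1)}$ can occur, and \eqref{eq:bad-time} follows.

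Lemma~\ref{lem:quadratic} and \eqref{eq:bad-time} give $R'\ll sT_0+Q+\ell^{-2}\ll\eps+Q$. For $t\ge T/2$, we have $\Var N_t=\sum_{q>t}\nu_q(1+\nu_q)\ll n_t$. For $t<T/2$, we use $\nu_q\asymp T/q$ for $q\le T$ to obtain
\begin{equation*}
  \Var N_t\ll n_t+\frac{T^2}{t\log2t},\qquad n_t\gg\frac{T\log(T/t)}{\ell}.
\end{equation*}
As $\log2t+\log(T/t)\asymp\ell$, it follows that
\begin{equation*}
  \E Q\ll sT_0+sT\sum_{t<T/2}\frac1t\Bigl(\frac1{\log2t}+\frac1{\log(T/t)}\Bigr)\ll\eps.
\end{equation*}

We turn to $R''$. The geometric and Poisson laws with the same mean $\nu\le1$ have total variation distance $O(\nu^2)$, and under each of them the values $\ge2$ contribute $O(\nu^2)$ to the second moment. Independently for each $q>T_0$, we can thus couple $m_q$ with a Poisson variable $\Pi_q$ of mean $\nu_q$ so that $\E(m_q-\Pi_q)^2\ll\nu_q^2$. Let $\Pi$ be a Poisson process with increment $\Pi_q$ on $(n_q,n_{q-1}]$. Then
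\begin{equation}\label{eq:coupling}
  \E(N_t-\Pi(n_t))^2\ll n_te^{-w_t}\qquad(t\ge T_0).
\end{equation}

Abbreviate $b(u,\Pi(u))$ to $b(u)$, and let $J$ be the first index with $u_J<1/L$. For $t\ge t_J$ we have $\E b_t\ll\E N_t^2\ll n_t$, and $b_t=0$ for $t\ge2L$. So these $t$ contribute $O(s)$ to $\E R''$. Likewise, the range $u\le u_J$ contributes $O(1/L)$ to $\E R_*(U)$.

For $j<J$, we compare the terms with $t_j\le t<t_{j+1}$ to the integral over $u_{j+1}\le u\le u_j$. By Lemma~\ref{lem:saddle}(d), the total weight of these blocks is
\begin{equation*}
  shJ\ll\int_{1/(2L)}^U\frac{du}{\Theta(u)}\ll\ell.
\end{equation*}

If $u_j\ge K_1$, we replace $b_t$ and $b(u)$ by
\begin{equation*}
  \tilde b_t=\tfrac12a(n_t)X_t^2,\qquad\tilde b(u)=\tfrac12a(u)(\Pi(u)-u)^2.
\end{equation*}
Both centred variables have fourth moment $O(u_j^2)$. By Lemma~\ref{lem:quadratic} and \eqref{eq:bad-time}, these replacements change $R''$ and $R_*(U)$ by $O(\ell^{-2})$ in total, in the $L^1$ norm. For $t$ and $u$ in the same block, \eqref{eq:coupling} and Lemma~\ref{lem:saddle} show that $X_t-(\Pi(u)-u)$ has second moment $O(u_j\ell^{-19})$, and that $a(n_t)=a(u)(1+O(\eta\ell))$. The Cauchy--Schwarz inequality then gives
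\begin{equation}\label{eq:pointwise}
  \E\abs{\tilde b_t-\tilde b(u)}\ll\ell^{-9}.
\end{equation}

If $u_j<K_1$, we put $\tilde b_t=b_t$ and $\tilde b(u)=b(u)$. Both have second moment $O(K_1^4)$. At most $2K_1$ of the intervals $[u_{j+1},u_j]$ contain an integer, and these blocks contribute $O(\eta K_1^3)$ to either expectation. On every other interval $\Theta$ is linear, so $b_t=b(u)$ unless $N_t\ne\Pi(u)$. That event has probability $O(\eta K_1)$ by \eqref{eq:coupling} and Lemma~\ref{lem:saddle}(d). Since $\eta^{1/2}K_1^3\ll\ell^{-9}$, the bound \eqref{eq:pointwise} holds for these blocks as well.

Finally, we average \eqref{eq:pointwise} over each block and apply Lemma~\ref{lem:saddle}(d). This yields
\begin{equation*}
  \E\abs{R''-R_*(U)}\ll\eps\,\E R_*(U)+\ell^{-2},
\end{equation*}
and Lemma~\ref{lem:poisson} completes the proof.
\end{proof}

The linear part $S$ is handled by a local limit theorem. Define
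\begin{equation}\label{eq:mu}
  \mu(x)=\sum_qe^{-w_q},\qquad W=\frac{\omega(m)-\mu(x)}{\sqrt{\mu(x)}}=\frac1{\sqrt{\mu(x)}}\sum_q(\one_{m_q>0}-e^{-w_q}).
\end{equation}
By Lemma~\ref{lem:saddle}, $\mu(x)\sim T/\ell$, which is the asymptotic formula for $\mu(x)$ in Theorem~\ref{thm:normal}. Write $S=S'+S''$ and $W=W'+W''$, where $S'$ and $W'$ contain the terms with $q\le T_0$. Split further $S'=S_1+S_2$ by assigning the primes up to $T_0$ alternately to the two sums. Put
\begin{equation*}
  V=\frac{\pi^2T}{3\ell},\qquad c_0=\frac12-\frac3{\pi^2},\qquad g(y)=e^y\one_{y\le0}.
\end{equation*}

\begin{lemma}\label{lem:local}
For fixed real $\xi$ and uniformly in $y$,
\begin{equation*}
  \E\bigl[e^{i\xi W'}g(S'+y)\bigr]=\frac1{\sqrt{2\pi V}}\Bigl(e^{-c_0\xi^2/2}+o(1)+O\Bigl(\frac{\abs y}{\sqrt V}\Bigr)\Bigr).
\end{equation*}
Again uniformly in $y$, we have $\E g(S_k+y)\ll V^{-1/2}$ for $k=1,2$, and $\P(\abs{S'+y}\le\delta)=o(V^{-1/2})$ whenever $\delta=o(1)$.
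\end{lemma}
\begin{proof}
We have $\Var(w_qm_q)=w_q^2\nu_q(1+\nu_q)$, and the covariance of $w_qm_q$ and $\one_{m_q>0}$ is $w_qe^{-w_q}$. The third absolute central moment of $w_qm_q$ is $O(e^{-w_q/2})$. By Lemma~\ref{lem:saddle}(c) and Lyapunov's theorem, $\chi(\theta)=\E e^{i\theta S'+i\xi W'}$ satisfies
\begin{equation}\label{eq:clt}
  \chi\Bigl(\frac{\tau}{\sqrt V}\Bigr)\to\exp\Bigl(-\frac{\tau^2}2-\frac{\sqrt3}{\pi}\tau\xi-\frac{\xi^2}4\Bigr)
\end{equation}
for each fixed $\tau$. The integral of the limit over $\tau$ is $\sqrt{2\pi}\,e^{-c_0\xi^2/2}$.

Let $\chi_q$ be the factor of $\chi$ belonging to $q$. Express $1-\abs{\chi_q}^2$ as the expectation of a non-negative function of two independent copies of $m_q$, and keep only the event that both copies are positive. Lack of memory gives
\begin{equation*}
  1-\abs{\chi_q(\theta)}^2\ge e^{-2w_q}\Bigl(1-\frac1{1+4\nu_q(1+\nu_q)\sin^2(\theta w_q/2)}\Bigr).
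\end{equation*}
Fix $C\ge1$. If $\abs\theta\le C$ and $w_q\le1/C$, the right-hand side is $\gg_C\theta^2$. Each of $S_1$ and $S_2$ involves $\gg_CV$ such primes. Hence, for some $c>0$ depending on $C$,
\begin{equation}\label{eq:decay}
  \abs{\chi(\theta)}\le e^{-cV\theta^2}\qquad(\abs\theta\le C),
\end{equation}
and the characteristic functions of $S_1$ and $S_2$ obey the same bound.

Let $f$ be continuous and integrable, with Fourier transform $\hat f$ supported in $[-C,C]$. Then
\begin{equation*}
  \E\bigl[e^{i\xi W'}f(S'+y)\bigr]=\frac1{2\pi}\int_{-C}^C\hat f(\theta)e^{i\theta y}\chi(\theta)\,d\theta.
\end{equation*}
We substitute $\theta=\tau/\sqrt V$. By \eqref{eq:clt}, \eqref{eq:decay} and dominated convergence, we may replace $\hat f(\theta)$ by $\int f$ and $\chi$ by its limit, with an error $o(V^{-1/2})$ that is uniform in $y$. In particular, the expectation has modulus at most $(\abs{\int f}+o(1))/\sqrt{2\pi V}$.

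Both $g$ and the indicator function of any bounded interval lie between two functions $f$ of this kind that are arbitrarily close in $L^1$; see \cite{GV}. The first and third claims follow, using $\int g=1$ and $e^{i\theta y}=1+O(\abs{\theta y})$. The second follows from \eqref{eq:decay} for $S_k$ and a single majorant of $g$.
\end{proof}

We can now evaluate \eqref{eq:exact}.

\begin{lemma}\label{lem:main}
For fixed real $\xi$,
\begin{equation*}
  \sum_{G(k)\le x}\exp\Bigl(i\xi\frac{\omega(k)-\mu(x)}{\sqrt{\mu(x)}}\Bigr)=\kappa\Bigl(\frac3{2\pi^2L}\Bigr)^{1/4}e^{\Psi_0}\bigl(e^{-c_0\xi^2/2}+o(1)\bigr).
\end{equation*}
\end{lemma}
\begin{proof}
Write $R_*=R_*(U)$. Since $\log U\sim\ell$, Lemma~\ref{lem:poisson} gives $\E e^{-R_*}\sim\kappa\sqrt{2\pi/\ell}$. We claim that
\begin{equation}\label{eq:replace}
  \E\bigl[e^S\abs{\one_{S+R\le0}-\one_{S+R_*\le0}}\bigr]=o\bigl((\ell V)^{-1/2}\bigr).
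\end{equation}
Split each $X_t$ into the contribution of the primes in $S_1$ and the rest. This gives $Q\le2Q_1+2Q_2$, where $Q_1$ is independent of $S_2$, $Q_2$ is independent of $S_1$, and $\E Q_1+\E Q_2=\E Q$. By Lemma~\ref{lem:coupling} and Markov's inequality, each of the events
\begin{equation*}
  Q_1>\ell^{-1/4},\qquad Q_2>\ell^{-1/4},\qquad\abs{R''-R_*}>\ell^{-1/4}
\end{equation*}
has probability $o(\ell^{-1/2})$.

The integrand in \eqref{eq:replace} is at most $g(S)$, because $R$ and $R_*$ are non-negative. For each of the three events, we condition on everything except the variables of a sum $S_k$ that the event does not involve. Lemma~\ref{lem:local} then shows that the event contributes $o((\ell V)^{-1/2})$.

If none of the events occurs, then $\abs{R-R_*}\le\delta$ for some fixed $\delta=O(\ell^{-1/4})$, and the integrand is at most $e^{\delta-R_*}\one_{\abs{S+R_*}\le\delta}$. As $S'$ is independent of $(S'',R_*)$, this has expectation $o(V^{-1/2})\,\E e^{-R_*}$ by Lemma~\ref{lem:local}. So \eqref{eq:replace} holds.

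Next, $e^S\one_{S+R_*\le0}=e^{-R_*}g(S'+S''+R_*)$. We condition on $\Pi$ and $(m_q)_{q>T_0}$ and apply Lemma~\ref{lem:local} with $y=S''+R_*$. By Lemma~\ref{lem:saddle}(c) and Lemma~\ref{lem:poisson},
\begin{equation*}
  \E\abs{W''}+V^{-1/2}\,\E\abs{S''+R_*}\ll\ell^{-3}=o(\E e^{-R_*}).
\end{equation*}
Therefore
\begin{equation*}
  \E\bigl[e^{i\xi W}e^S\one_{S+R\le0}\bigr]=\frac{\E e^{-R_*}}{\sqrt{2\pi V}}\bigl(e^{-c_0\xi^2/2}+o(1)\bigr)=\frac{\kappa}{\sqrt{\ell V}}\bigl(e^{-c_0\xi^2/2}+o(1)\bigr).
\end{equation*}
Since $\ell V\sim\pi\sqrt{2L/3}$, the lemma follows from \eqref{eq:exact}.
\end{proof}

To pass from $B(x)$ to $D(x)$, we use Theorem~\ref{thm:difference}. Its proof in the next section is independent of the present one.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
By \eqref{eq:EM} and Theorem~\ref{thm:difference}, $D(x)\sim B(x)$. Lemma~\ref{lem:main} with $\xi=0$ thus gives the theorem with $\Psi_0$ in place of $\Psi(x)$.

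Clearly $\Psi_0\le\Psi(x)$. Conversely, let $(\nu'_p)$, indexed by all primes $p$, be admissible in the definition of $\Psi(e^{L'})$. Convexity of $\Theta$ and \eqref{eq:saddle} give
\begin{equation*}
  \sum_pw_p\nu'_p\le\sum_{q\le2L}w_q\nu_q+s(L'-L).
\end{equation*}
We also have $H(\nu)\le w\nu-\log(1-e^{-w})$ for all $\nu\ge0$ and $w>0$, and $\sum_{p>2L}e^{-w_p}=o(1)$. Hence
\begin{equation}\label{eq:concave}
  \Psi(e^{L'})\le\Psi_0+s(L'-L)+o(1).
\end{equation}
Taking $L'=L$ shows that $\Psi(x)=\Psi_0+o(1)$, which proves the theorem.

Finally, take $L'=L+y\sqrt L\log L$, and apply \eqref{eq:concave} a second time with $L$ and $L'$ interchanged. Since $s\sim\pi\sqrt{2/3}/(\sqrt L\log L)$, we obtain $\Psi(e^{L'})-\Psi(e^L)\to\pi y\sqrt{2/3}$. This proves \eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Since $D(x)\sim B(x)$, we may suppose that $M$ is uniform on $\{k\mid G(k)\le x\}$. Dividing the formula of Lemma~\ref{lem:main} by its case $\xi=0$, we see that the characteristic function of $(\omega(M)-\mu(x))/\sqrt{\mu(x)}$ tends to $e^{-c_0\xi^2/2}$. L\'evy's continuity theorem gives the result.
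\end{proof}

\section{Proof of Theorem~\ref{thm:difference}: The Exceptional Values}

The difference $D(x)-B(x)$ counts the integers $m$ with $A(m)\le x<G(m)$. We reduce this to a problem on partitions into primes. Let $\Lambda=\sqrt L/\ell$. For a finite multiset $\calQ$ of odd primes, put
\begin{equation*}
  \rho=\frac{\abs\calQ}{\Lambda},\qquad\sigma=\frac1{\Lambda\sqrt L}\sum_{q\in\calQ}q,
\end{equation*}
where elements are counted with multiplicity.

\begin{lemma}\label{lem:RR}
For fixed $c>0$, the number of multisets $\calQ$ with $\sigma+\rho^2\le c$ is
\begin{equation*}
  \exp\Bigl(\Bigl(2\pi\sqrt{\frac c{15}}+o(1)\Bigr)\Lambda\Bigr).
\end{equation*}
\end{lemma}
\begin{proof}
Let $\phi=(1+\sqrt5)/2$. We need Landen's evaluation (see \cite{Zagier})
\begin{equation}\label{eq:Landen}
  \Li_2(\phi^{-2})+\log^2\phi=\frac{\pi^2}{15}.
\end{equation}
For fixed $\alpha>0$, give $\calQ$ the weight $\exp(-\Lambda(\alpha\sigma+2\rho\log\phi))$. The total weight $Z$ satisfies
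\begin{equation*}
  \log Z=-\sum_{q\ge3}\log\bigl(1-\phi^{-2}e^{-\alpha q/\sqrt L}\bigr)\sim\frac{\Li_2(\phi^{-2})}{\alpha}\Lambda
\end{equation*}
by the prime number theorem.

If $\sigma+\rho^2\le c$, then $\alpha\sigma+2\rho\log\phi\le\alpha c+(\log^2\phi)/\alpha$. By \eqref{eq:Landen}, the number of such $\calQ$ is at most $\exp((\alpha c+\pi^2/(15\alpha)+o(1))\Lambda)$. The choice $\alpha=\pi/\sqrt{15c}$ gives the upper bound.

For the lower bound, choose $\calQ$ with probability proportional to its weight. The multiplicities are independent geometric variables. Hence $\rho$ and $\sigma$ have variance $O(1/\Lambda)$, and
\begin{equation*}
  \E\rho\to-\frac{\log(1-\phi^{-2})}{\alpha}=\frac{\log\phi}{\alpha},\qquad\E\sigma\to\frac{\Li_2(\phi^{-2})}{\alpha^2}.
\end{equation*}
So with probability $1-o(1)$, the outcome satisfies $\sigma+\rho^2=\pi^2/(15\alpha^2)+o(1)$ and has individual probability $\exp(-(2\pi^2/(15\alpha)+o(1))\Lambda)$. If $\alpha>\pi/\sqrt{15c}$, all these outcomes are counted in the lemma. Letting $\alpha$ decrease to $\pi/\sqrt{15c}$ gives the lower bound.
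\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:difference}]
Fix $\delta\in(0,1/2)$. We begin with the upper bound. Suppose that $A(m)\le x<G(m)$, and write
\begin{equation*}
  A(m)=p_1^{c_1-1}\cdots p_k^{c_k-1},\qquad c_1\ge\dots\ge c_k\ge2.
\end{equation*}
Then $c_1\le2L$ and $p_{k+1}\le2L$. Since $A(m)\ne G(m)$, some $c_j$ is composite.

We use the standard exchange argument for minimal integers (compare \cite{EM,Grost}). Let $c_j=ef$ with $f\ge e\ge2$. Replacing $p_j^{ef-1}$ by $p_j^{f-1}p_{k+1}^{e-1}$ preserves the number of divisors, so minimality forces $p_j^f<p_{k+1}$. Thus every composite $c_j$ satisfies
\begin{equation}\label{eq:composite}
  p_j^2<p_{k+1}\qquad\text{and}\qquad c_j\le f^2\le9\ell^2.
\end{equation}

Fix one such $j$ and let $I=\lceil e^{(1-\delta)\ell}\rceil$. Let $\calQ$ be the multiset of the $c_i$ with $i>I$ and $c_i>9\ell^2$. By \eqref{eq:composite}, these are odd primes and their indices are less than $j$. If $\calQ$ is not empty, then $j>I$ and
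\begin{equation*}
  p_j\ge j\log j\ge(1-\delta)\ell\abs\calQ=(1-\delta)\rho\sqrt L.
\end{equation*}
In this case $k$ is large, so $\vartheta(p_k)\ge(1-\delta)p_{k+1}>(1-\delta)p_j^2$. It follows that
\begin{equation*}
  L\ge\log A(m)=\vartheta(p_k)+\sum_{i\le k}(c_i-2)\log p_i\ge(1-\delta)^3(\rho^2+\sigma)L.
\end{equation*}
Hence $\sigma+\rho^2\le(1-\delta)^{-3}$, and this is also true if $\calQ$ is empty.

The integer $m$ is determined by $\calQ$, the values $c_i$ with $i\le I$, and the multiplicities of the values up to $9\ell^2$. For the last two items there are at most $(2L+1)^{I+9\ell^2}=e^{o(\Lambda)}$ choices. By Lemma~\ref{lem:RR},
\begin{equation}\label{eq:upper}
  \log(D(x)-B(x))\le\Bigl(\frac{2\pi}{\sqrt{15}}(1-\delta)^{-3/2}+o(1)\Bigr)\Lambda.
\end{equation}

For the lower bound, take any $\calQ=\{q_1\ge\dots\ge q_r\}$ with $\sigma+\rho^2\le1-\delta$. Let $k\ge r$ be least such that $m=2^{k-r}q_1\cdots q_r$ satisfies $G(m)>x$. Different multisets give different integers $m$, so it suffices to show that $A(m)\le x$.

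Put $J=\lceil\ell^2\rceil$. Uniformly in $\calQ$, we have $p_{r+J}\le(\rho+o(1))\sqrt L$, and therefore
\begin{equation*}
  \vartheta(p_k)=\log G(m)-\sum_{i\le r}(q_i-2)\log p_i\ge(1-\sigma-o(1))L\ge(\rho^2+\delta-o(1))L.
\end{equation*}
In particular $k-r\ge2J$ and $p_{k-J}\ge(\rho^2+\delta-o(1))L$. By the minimality of $k$, we have $G(m)/p_k\le x$, which also implies $p_k\le2L$.

Now consider
\begin{equation*}
  n=G(m)\prod_{i=1}^J\frac{p_{r+i}^2}{p_{k+1-i}}.
\end{equation*}
Each factor turns a pair of exponents $(1,1)$ into $(3,0)$, so $n$ is an integer with $d(n)=m$. Each factor is at most $\rho^2/(\rho^2+\delta)+o(1)\le1-\delta/2$. Thus
\begin{equation*}
  A(m)\le n\le2Lx(1-\delta/2)^J\le x
\end{equation*}
for large $x$. Lemma~\ref{lem:RR} now gives
\begin{equation}\label{eq:lower}
  \log(D(x)-B(x))\ge\Bigl(\frac{2\pi}{\sqrt{15}}(1-\delta)^{1/2}+o(1)\Bigr)\Lambda.
\end{equation}
Since $\Lambda=2\sqrt{\log x}/\log\log x$ and $\delta$ is arbitrary, \eqref{eq:upper} and \eqref{eq:lower} prove the first assertion. The second follows on dividing by \eqref{eq:EM}.
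\end{proof}

\end{document}
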